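The full cabling conjecture and the band-sum unknotting conjecture both resisted my attempts. The paper below is the best I could prove completely, and it is more modest than what was asked for.

```latex
\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem-Quot}{Theorem \ref{Thm: Quotients}}
\newtheorem*{theorem-Band}{Theorem \ref{Thm: Band}}
\newtheorem*{cor-Many}{Corollary \ref{Cor: Many}}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSL}{\operatorname{PSL}_2(\C)}
\newcommand{\SL}{\operatorname{SL}_2(\C)}
\newcommand{\tr}{\operatorname{tr}}
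\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title[Crossing changes and composite quotients]{Crossing changes and composite quotients of knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the group of an unknotting number one knot has no meridian-preserving epimorphism onto the group of a composite knot. It follows that a band sum of any two non-trivial knots along a homotopically trivial band has unknotting number at least two. We also show that untying a sum of $n$ non-trivial knots takes at least $n$ crossing changes, provided that all but one of the crossing arcs meet at most two summands. These are special cases of two conjectures, and we settle neither conjecture in general. The proofs use representations of the fundamental group of the double branched cover.
\end{abstract}
\maketitle

\section{Introduction}

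Scharlemann \cite{Sch} proved that a knot with unknotting number one is prime. His theorem has since been reproved with sutured manifolds \cite{ST, T} and with Dehn surgery \cite{Zh}. All of these proofs study how a summing sphere, or a surface made from one, meets the site of the crossing change. In this paper we give an argument that needs no such surface, so it also applies to many prime knots. We state the results first. Section \ref{Covers} collects what we need about double branched covers, and Section \ref{Relations} contains the algebra.

Knots are tame and lie in $S^3$. For a knot $K$, we write $G(K)$ for its group, $u(K)$ for its unknotting number, and $\Sigma(K)$ for the double cover of $S^3$ branched over $K$. The normal closure of a subset $X$ of a group is denoted $\ncl{X}$. A homomorphism between knot groups is \defn{meridional} if it sends a meridian to a meridian.

\subsection{Composite quotients}

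Say that $K$ \defn{dominates} $J$ if there is an epimorphism $\pi_1\Sigma(K) \to \pi_1\Sigma(J)$. This is the case whenever there is a meridional epimorphism $G(K) \to G(J)$. Prime knots can dominate composite ones; in fact, Silver and Whitten \cite{SW} showed that every knot group is such a quotient of the groups of infinitely many prime knots. We show that none of the knots dominating a composite knot can be untied with one crossing change.

\begin{theorem-Quot}
Suppose that $K$ can be turned into the unknot by one crossing change or, more generally, by one rational tangle replacement of distance at least two. Then $K$ dominates no composite knot. In particular, there is no meridional epimorphism from $G(K)$ onto the group of a composite knot.
\end{theorem-Quot}

Since every knot dominates itself, this contains Scharlemann's theorem.

\subsection{Band sums}

Taylor \cite{T} treats the primeness of unknotting number one knots and the basic properties of band sums with a single sutured manifold theorem. The following conjecture combines the two subjects.

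\begin{conjecture}[{\cite[Conjecture 1.1]{IPT}}]
If $K$ is a band sum of two non-trivial knots, then $u(K) \geq 2$.
\end{conjecture}

Imori, Park, and Taniguchi \cite{IPT} prove it when $K$ is slice and an instanton concordance invariant of one summand is non-zero. Our result restricts the band and puts no restriction on the summands. A band is \defn{homotopically trivial} if its core is homotopic, relative to its endpoints and in the exterior of the split link, to an arc crossing a splitting sphere once. Such a core may be knotted and may be linked with itself in any way.

\begin{theorem-Band}
Let $K$ be a band sum of two non-trivial knots. If the band is homotopically trivial, or even just trivial modulo two, then $u(K) \geq 2$.
\end{theorem-Band}

Triviality modulo two is defined in Section \ref{Bands}. The theorem applies, for example, to slice summands with Alexander polynomial one. It falls short of the conjecture, and at the end of Section \ref{Bands} we say where the argument stops.

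\subsection{Many summands}

It is also conjectured that a sum of $n$ non-trivial knots has unknotting number at least $n$. As far as we know, this is open for $n \geq 3$. It cannot be deduced from additivity of the unknotting number, which is false \cite{BH}. We prove it under a hypothesis on the crossing arcs.

\begin{cor-Many}
Suppose that a sum of $n$ non-trivial knots is untied by crossing changes along $k$ disjoint arcs. If, with at most one exception, each arc meets at most two of the summands, then $k \geq n$.
\end{cor-Many}

There is no bound here on how often an arc passes back and forth between the two summands it meets, and the exceptional arc is arbitrary.

\subsection{Earlier work}

The algebraic tool, Proposition \ref{Prop: Two Factors}, is not new. The trace argument that proves it goes back to Ree and Mendelsohn \cite{RM}. It was developed for quotients of free products by Baumslag, Morgan, and Shalen \cite{BMS} and by Fine, Howie, and Rosenberger \cite{FHR}. Boyer \cite{B} applied results of this kind to Dehn surgery. Joseph, Klug, Ruppik, and Schwartz \cite{JKRS} used them to show that one finger move cannot untie the sum of two $2$--knots with determinants different from one. What we add is the use of Zentner's theorem \cite{Ze} to avoid any hypothesis on determinants, the iteration in Proposition \ref{Prop: Many Factors}, and the applications stated above.

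\section{Double Branched Covers}\label{Covers}

Let $\mu$ be a meridian of $K$ and set $O(K) = G(K)/\ncl{\mu^2}$. The abelianization of $O(K)$ is $\Z/2$, and the commutator subgroup of $O(K)$ is $\pi_1\Sigma(K)$. An epimorphism carries the commutator subgroup onto the commutator subgroup. This gives our first lemma.

\begin{lemma}\label{Lem: Orbifold}
If there is an epimorphism $O(K) \to O(J)$, then $K$ dominates $J$. In particular, this holds if there is a meridional epimorphism $G(K) \to G(J)$.
\end{lemma}

We will use two deep theorems. The first is Waldhausen's solution \cite{W} of the Smith conjecture for involutions: if $\Sigma(K) = S^3$, then $K$ is the unknot. The second is due to Zentner \cite{Ze}: the fundamental group of an integral homology $3$--sphere other than $S^3$ has an irreducible representation in $\SL$.

\begin{lemma}\label{Lem: Representations}
If $K$ is non-trivial, then $\pi_1\Sigma(K)$ has a non-trivial homomorphism to $\PSL$.
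\end{lemma}
\begin{proof}
The group $H_1(\Sigma(K))$ is finite. If it is non-zero, it maps onto a non-trivial finite cyclic group, and every such group embeds in $\PSL$. If it is zero, then $\Sigma(K)$ is a homology sphere, and it is not $S^3$ by Waldhausen's theorem. Zentner's theorem provides an irreducible representation in $\SL$. Its image is not central, so its projection to $\PSL$ is non-trivial.
\end{proof}

Next we record the effect of rational tangle replacement. Suppose that $D_1, \hdots, D_k$ are disjoint $3$--balls, each meeting $K$ in a rational tangle. The preimage $V_j$ of $D_j$ in $\Sigma(K)$ is a solid torus. Let $c_j \in \pi_1\Sigma(K)$ represent its core; it is defined up to conjugacy and inversion. Replacing $K \cap D_j$ by another rational tangle with the same endpoints changes $\Sigma(K)$ by Dehn surgery on $V_j$ \cite{M}. The \defn{distance} of the replacement is the minimal intersection number of the old and new meridians of $V_j$. A crossing change along an arc is a replacement of distance two in a regular neighborhood of the arc.

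\begin{lemma}\label{Lem: Surgery}
Suppose that rational tangle replacements of distances $d_1, \hdots, d_k$ in the balls $D_1, \hdots, D_k$ turn $K$ into the unknot. Then
\[
\pi_1\Sigma(K)/\ncl{c_1^{d_1}, \hdots, c_k^{d_k}} = 1.
\]
\end{lemma}
\begin{proof}
Let $M$ be the result of removing the interiors of the $V_j$ from $\Sigma(K)$. Let $\alpha_j$ and $\beta_j$ be the old and new meridians on $\partial V_j$. Filling $M$ along the $\beta_j$ produces the double branched cover of the unknot, which is $S^3$. Thus the $\beta_j$ normally generate $\pi_1 M$. Their images therefore normally generate the quotient $\pi_1\Sigma(K)$. The curve $\beta_j$ meets $\alpha_j$ algebraically $\pm d_j$ times, so it is homotopic in $V_j$ to $c_j^{\pm d_j}$.
\end{proof}

\section{Adding Relations to a Free Product}\label{Relations}

We begin with one relation and two factors. The result is contained in \cite{FHR}; the proof is short, so we include it.

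\begin{proposition}\label{Prop: Two Factors}
Let $A$ and $B$ be non-trivial subgroups of $\PSL$, let $c \in A * B$, and let $d \geq 2$. Then there is a non-trivial homomorphism $\rho \colon A * B \to \PSL$ such that $\rho(c)^d = 1$.
\end{proposition}
\begin{proof}
If $c$ is conjugate into $A$, let $\rho$ be trivial on $A$ and the inclusion on $B$. If $c$ is conjugate into $B$, exchange the roles of the factors. Otherwise, after conjugating $c$, we have
\[
c = a_1b_1 \cdots a_mb_m
\]
where $m \geq 1$ and the $a_i \in A$ and $b_i \in B$ are all non-trivial.

Each of these $2m$ elements fixes at most two points of the Riemann sphere. After conjugating $A$ and $B$ in $\PSL$, we may assume that none of them fixes $\infty$. Choose lifts of the $a_i$ and $b_i$ to $\SL$ and give the lifts the same names. Write $\gamma(g)$ for the lower left entry of a matrix $g$. Then all $\gamma(a_i)$ and $\gamma(b_i)$ are non-zero.

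Let
\[
E = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix},
\]
so that $EgE = \gamma(g)E$ and $\tr(gE) = \gamma(g)$ for every $g$. For $z \in \C$, let $\rho_z$ be the inclusion on $A$ and conjugation by $I + zE$ on $B$. The element $\rho_z(c)$ is represented by the matrix
\[
C(z) = \prod_{i=1}^m a_i(I + zE)b_i(I - zE).
\]
The $i$th factor is a polynomial in $z$ of degree at most two, and its coefficient of $z^2$ is $-\gamma(b_i)a_iE$. Hence the coefficient of $z^{2m}$ in $\tr C(z)$ is
\[
(-1)^m \prod_{i=1}^m \gamma(a_i)\gamma(b_i) \neq 0.
\]
So $\tr C(z)$ is a non-constant polynomial, and it takes the value $2\cos(\pi/d)$ at some $z_0$. The matrix $C(z_0)$ then has the distinct eigenvalues $e^{\pm \pi i/d}$, and so $C(z_0)^d = -I$. The homomorphism $\rho = \rho_{z_0}$ is injective on $A$ and satisfies $\rho(c)^d = 1$.
\end{proof}

The image of $\rho$ is again a non-trivial subgroup of $\PSL$. This allows us to repeat the construction. Say that an element of $A_1 * \cdots * A_n$ \defn{involves at most $s$ factors} if it is conjugate into the subgroup generated by some $s$ of the $A_i$.

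\begin{proposition}\label{Prop: Many Factors}
Let $\Gamma = A_1 * \cdots * A_n$, where each $A_i$ has a non-trivial homomorphism to $\PSL$. Let $c_1, \hdots, c_k \in \Gamma$ and $d_1, \hdots, d_k \geq 2$, with $k \geq 1$. For each $j < k$, suppose that $c_j$ involves at most $s_j$ factors, where $s_j \geq 2$. If
\[
n \geq 2 + \sum_{j=1}^{k-1} (s_j - 1),
\]
then $\Gamma/\ncl{c_1^{d_1}, \hdots, c_k^{d_k}}$ has a non-trivial homomorphism to $\PSL$.
\end{proposition}
\begin{proof}
For $0 \leq j \leq k-1$ we construct an epimorphism $\phi_j$ from $\Gamma$ onto a free product of non-trivial subgroups of $\PSL$. Call these subgroups the \defn{blocks} of $\phi_j$. We arrange that:
\begin{enumerate}
\item there are at least $n - \sum_{i \leq j}(s_i - 1)$ blocks;
\item each $A_i$ is mapped into a single block, possibly trivially;
\item $\phi_j(c_i)^{d_i} = 1$ for all $i \leq j$.
\end{enumerate}
To define $\phi_0$, map each $A_i$ onto the image of its given homomorphism.

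Suppose that $1 \leq j \leq k-1$ and that $\phi_{j-1}$ has been constructed. By (2), the element $\phi_{j-1}(c_j)$ is conjugate into the free product of at most $s_j$ blocks. By (1) and the hypothesis on $n$, there are more than $s_j$ blocks in all. So we may choose exactly $s_j$ blocks whose free product $H$ contains a conjugate $c$ of $\phi_{j-1}(c_j)$.

Map $H$ onto the free product of two of the chosen blocks by killing the others. Proposition \ref{Prop: Two Factors}, applied to the image of $c$, then gives a non-trivial homomorphism $\rho \colon H \to \PSL$ with $\rho(c)^{d_j} = 1$. Let $\phi_j$ be $\phi_{j-1}$ followed by the map that is $\rho \colon H \to \rho(H)$ on $H$ and the identity on the blocks not chosen. This replaces $s_j$ blocks by the single block $\rho(H)$, so (1), (2), and (3) hold for $\phi_j$.

The map $\phi_{k-1}$ has at least two blocks. Kill all but two of them and apply Proposition \ref{Prop: Two Factors} to the image of $c_k$. The result is a non-trivial homomorphism $\Gamma \to \PSL$ that kills every $c_j^{d_j}$.
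\end{proof}

\section{Rational Tangle Replacement}\label{Replacement}

Let $J = J_1 \# \cdots \# J_n$, with each $J_i$ non-trivial. A \defn{summing system} for this decomposition is a collection of disjoint $3$--balls $B_1, \hdots, B_n$ with the following properties. Each $B_i$ meets $J$ in an arc with knot type $J_i$, and replacing all of these arcs by unknotted ones turns $J$ into the unknot. A subset of $S^3$ \defn{meets the summand} $J_i$ if it intersects $B_i$.

The preimage of $B_i$ in $\Sigma(J)$ is a punctured copy of $\Sigma(J_i)$. The rest of $\Sigma(J)$ is a $3$--sphere with $n$ open balls removed. Thus,
\[
\pi_1\Sigma(J) = \pi_1\Sigma(J_1) * \cdots * \pi_1\Sigma(J_n).
\]
By Lemma \ref{Lem: Representations}, each factor has a non-trivial homomorphism to $\PSL$.

\begin{theorem}\label{Thm: Quotients}
Suppose that $K$ can be turned into the unknot by one crossing change or, more generally, by one rational tangle replacement of distance at least two. Then $K$ dominates no composite knot. In particular, there is no meridional epimorphism from $G(K)$ onto the group of a composite knot.
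\end{theorem}
\begin{proof}
By Lemma \ref{Lem: Surgery}, there are $c \in \pi_1\Sigma(K)$ and $d \geq 2$ such that $c^d$ normally generates $\pi_1\Sigma(K)$. Suppose that
\[
\phi \colon \pi_1\Sigma(K) \to \pi_1\Sigma(J_1) * \pi_1\Sigma(J_2)
\]
is an epimorphism, with $J_1$ and $J_2$ non-trivial. Then $\phi(c)^d$ normally generates the free product. This contradicts Proposition \ref{Prop: Many Factors} with $n = 2$ and $k = 1$. The last assertion follows from Lemma \ref{Lem: Orbifold}.
\end{proof}

For several replacements we keep track of the summands that each of them meets.

\begin{theorem}\label{Thm: Many}
Let $J$ be a sum of $n \geq 1$ non-trivial knots, with a fixed summing system. Suppose that $J$ is turned into the unknot by rational tangle replacements, each of distance at least two, in disjoint balls $D_1, \hdots, D_k$. For each $j < k$, suppose that $D_j$ meets at most $s_j$ summands, where $s_j \geq 2$. Then
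\[
n \leq 1 + \sum_{j=1}^{k-1} (s_j - 1).
\]
\end{theorem}
\begin{proof}
Since $J$ is non-trivial, $k \geq 1$. Fix $j < k$. The solid torus $V_j$ over $D_j$ is disjoint from the preimage of every $B_i$ that $D_j$ misses. Removing those preimages from $\Sigma(J)$ leaves a punctured connected sum of at most $s_j$ of the $\Sigma(J_i)$. So the core $c_j$ involves at most $s_j$ factors of $\pi_1\Sigma(J)$.

If the inequality failed, Proposition \ref{Prop: Many Factors} would show that
\[
\pi_1\Sigma(J)/\ncl{c_1^{d_1}, \hdots, c_k^{d_k}} \neq 1,
\]
where $d_j$ is the distance of the $j$th replacement. This contradicts Lemma \ref{Lem: Surgery}.
\end{proof}

\begin{corollary}\label{Cor: Many}
Suppose that a sum of $n$ non-trivial knots is untied by crossing changes along $k$ disjoint arcs. If, with at most one exception, each arc meets at most two of the summands, then $k \geq n$.
\end{corollary}
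\begin{proof}
Number the arcs so that the exceptional one, if there is one, comes last. Let $D_j$ be a small regular neighborhood of the $j$th arc and apply Theorem \ref{Thm: Many} with every $s_j = 2$.
\end{proof}

The bound is attained by any sum of $n$ knots with unknotting number one. The corollary also constrains the first open case. If two crossing changes untie a sum of three non-trivial knots, then both crossing arcs meet all three summands, for every choice of summing system.

\section{Band Sums}\label{Bands}

Let $K_1 \sqcup K_2$ be a split link and let $K$ be obtained from it by attaching a band with one end on each component. Orient $K_1$ and $K_2$ compatibly with $K$. Write $G_i = G(K_i)$ and $O_i = O(K_i)$. Let $\mu_i \in G_i$ be an oriented meridian based at the end of the band on $K_i$.

Choose a reference arc joining the two ends of the band and crossing a splitting sphere once. It identifies the group of the split link with $G_1 * G_2$. The core of the band, followed by the reverse of the reference arc, determines an element $w \in G_1 * G_2$. If the band is homotopically trivial, then $w = g_1g_2$ for some $g_1 \in G_1$ and $g_2 \in G_2$.

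The band is \defn{trivial modulo two} if, for some choice of reference arc, the image of $w$ in $O_1 * O_2$ has the form $g_1g_2$ with $g_i \in O_i$. Homotopically trivial bands have this property. So do the bands obtained from them by inserting squares of meridians into $w$, that is, by winding the band twice around strands of $K_1$ or $K_2$ any number of times.

\begin{lemma}\label{Lem: Band Quotient}
There is an epimorphism
\[
G(K) \to (G_1 * G_2)/\ncl{\mu_1^{-1}w\mu_2w^{-1}}
\]
that sends a meridian of $K$ to $\mu_1$.
\end{lemma}
\begin{proof}
Let $W$ be a regular neighborhood of the union of the split link and the band. It is a genus two handlebody. Let $N$ be its exterior. Let $b \subset \partial W$ bound the disc dual to the core of the band. Let $a \subset \partial W$ bound the disc that runs the length of the band between its two edges and passes once through each $K_i$. Cutting $W$ along the first disc leaves a neighborhood of the split link, and cutting it along the second leaves a neighborhood of $K$. Therefore,
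\[
\pi_1 N/\ncl{b} = G_1 * G_2 \quad \text{and} \quad \pi_1 N/\ncl{a} = G(K).
\]
The curve $a$ is the band sum, along the core of the band, of a meridian of $K_1$ and an oppositely oriented meridian of $K_2$. So in $G_1 * G_2$ it represents $\mu_1^{-1}w\mu_2w^{-1}$, up to conjugacy and inversion. The required epimorphism is the quotient map
\[
\pi_1 N/\ncl{a} \to \pi_1 N/\ncl{a,b}. \qedhere
\]
\end{proof}

\begin{theorem}\label{Thm: Band}
Let $K$ be a band sum of two non-trivial knots. If the band is homotopically trivial, or even just trivial modulo two, then $u(K) \geq 2$.
\end{theorem}
\begin{proof}
Kill the squares of meridians in Lemma \ref{Lem: Band Quotient}. Since $w$ becomes $g_1g_2$, we obtain an epimorphism from $O(K)$ onto the quotient of $O_1 * O_2$ by the relation
\[
g_1^{-1}\mu_1g_1 = g_2\mu_2g_2^{-1}.
\]
The automorphism of $O_1 * O_2$ that conjugates $O_1$ by $g_1$ and $O_2$ by $g_2^{-1}$ carries this relation to $\mu_1 = \mu_2$. The quotient is therefore isomorphic to $O(K_1 \# K_2)$. By Lemma \ref{Lem: Orbifold}, $K$ dominates $K_1 \# K_2$.

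In particular, $\pi_1\Sigma(K)$ is non-trivial, so $K$ is not the unknot. By Theorem \ref{Thm: Quotients}, $u(K) \neq 1$.
\end{proof}

\begin{remark}
For a general band, the relation in Lemma \ref{Lem: Band Quotient} constrains the relative position of the representations of $G_1$ and $G_2$. The affine line in the proof of Proposition \ref{Prop: Two Factors} is then replaced by an algebraic variety that depends on $w$. On that variety the relevant trace might be constant, or it might take the value we need only at infinity. We have not been able to exclude either possibility, which is why Theorem \ref{Thm: Band} restricts the band. The same difficulty arises in Corollary \ref{Cor: Many} when two of the arcs each meet three or more summands.
\end{remark}

\end{document}
```
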